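\documentclass[aps,prd,onecolumn,nofootinbib,notitlepage,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\llpair}{\bar\ell\ell}
\newcommand{\mmpair}{\bar\mu\mu}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Inclusive $b\to s\llpair$ transitions at high $q^2$ without weak annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an improved Standard Model (SM) estimate of the inclusive $B\to X_s\llpair$ rate for $q^2\geq 15\GeV^2$. The usual normalization to $B\to X_u\ell\bar\nu$ requires an assumption on $SU(3)$ breaking in weak annihilation. We show that weighting both spectra by $(m_b^2-q^2)^n$ removes all four-quark operators of dimension below $6+n$, at lowest order in $\alpha_s$. The error on the ratio from hadronic matrix elements up to $O(1/m_b^3)$ then falls from $5.5\%$ to $0.3\%$. We test the method on $D^0$ decays, where it reduces a flavor breaking of almost $30\%$ to about $10\%$. In $B$ decays, the measured spectra indicate that the unweighted ratio lies about $20\%$ below its $SU(3)$-symmetric value. With a semi-inclusive normalization we find $\cB(B\to X_s\llpair)=(2.80\pm0.36\pm0.28)\times10^{-7}$, to be compared with the current result $(4.10\pm0.81)\times10^{-7}$. The second error is an estimate of higher-order effects, which the latter does not include. The prediction uses no calculated form factors and shows no deficit in the muon data.
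\end{abstract}

\maketitle

\section{Introduction}

Rare $b\to s\llpair$ decays test the Standard Model (SM) only as far as their hadronic uncertainties are under control. The inclusive rate at high dilepton mass,
\be
\cB_{[15]}\equiv\cB(B\to X_s\llpair,\ q^2\geq q_0^2)\,,\qquad q_0^2=15\GeV^2\,,
\ee
is attractive because no form factors are needed to predict it. Its operator product expansion (OPE), however, proceeds in powers of $\Lambda_{\rm QCD}/(m_b-\sqrt{q_0^2})$ and converges slowly~\cite{Buchalla:1998mt,Neubert:2000ch}. Ligeti and Tackmann~\cite{Ligeti:2007sn} showed that most power corrections cancel if one divides by the $B\to X_u\ell\bar\nu$ rate with the same cut. Their observable is the $n=0$ member of the family
\be
R_n=\frac{\displaystyle\int_{q_0^2}^{m_B^2}dq^2\,w^n\,\frac{d\Gamma(B\to X_s\llpair)}{dq^2}}
{\displaystyle\int_{q_0^2}^{m_B^2}dq^2\,w^n\,\frac{d\Gamma(B\to X_u\ell\bar\nu)}{dq^2}}\,,
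\qquad w=m_b^2-q^2\,.
\label{eq:Rn}
\ee

Isidori, Polonsky and Tinari~\cite{Isidori:2023unk} combined $R_0$ with the inclusive Belle spectrum~\cite{Belle:2021ymg} and obtained $\cB_{[15]}^{\rm SM}=(4.5\pm1.0)\times10^{-7}$. They also showed that the rate can be reconstructed from a few exclusive modes, and found a deficit of up to $2\sigma$ in the muon data. Huber et al.~\cite{Huber:2024rbw} included two-loop matrix elements and factorizable long-distance charm effects, finding
\be
\cB_{[15]}^{\rm SM}=(4.10\pm0.81)\times10^{-7}\ \ \text{(from $R_0$)}\,,\qquad
\cB_{[15]}^{\rm SM}=(2.59\pm0.68)\times10^{-7}\ \ \text{(direct OPE)}\,.
\label{eq:old}
\ee
The first of these is the reference value in the recent analysis of Ref.~\cite{Alvarez:2026}.

The weak point of $R_0$ is the contribution of four-quark operators, known as weak annihilation. It depends on the flavor of the light quark, so it cancels only in the $SU(3)$ limit, and only if the denominator is restricted to $B^0$ decays. The $SU(3)$-breaking difference of matrix elements, $\delta f$, has so far been assigned the range $0\pm0.04\GeV^3$~\cite{Ligeti:2007sn,Huber:2019iqf,Huber:2024rbw}. This assumption gives the largest theory error on $R_0$. A phase-space estimate of similar size is given in Ref.~\cite{Isidori:2023unk}.

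Our purpose is to remove this assumption. We show that, at lowest order in $\alpha_s$, $R_1$ contains no four-quark operator through $O(1/m_b^3)$, and $R_2$ contains none through $O(1/m_b^4)$. Either ratio, together with the measured {\em shape} of the $b\to s\mmpair$ spectrum, predicts $\cB_{[15]}$ itself. The data then determine $\delta f$, and prefer a value well outside the assumed range. We also apply the semi-inclusive strategy of Ref.~\cite{Isidori:2023unk} to the denominator, which reduces the experimental error.

Several ingredients have precedents. That weak annihilation is concentrated at the $q^2$ endpoint has long been known~\cite{Bigi:1993bh,Voloshin:2001xi}. For $B\to X_u\ell\bar\nu$, an upper cut on $q^2$ was proposed to avoid it~\cite{Lange:2005yw}, and $q^2$ moments to detect it~\cite{Gambino:2005tp}. Polynomial weights that select terms of an OPE are standard in $\tau$ decays~\cite{LeDiberder:1992fr}. Charm data have been used to constrain weak annihilation~\cite{Voloshin:2001xi,Gambino:2010jz} and to control $SU(3)$ breaking in exclusive modes~\cite{Ligeti:1995yz}. To our knowledge, the ratios $R_{1,2}$ and the resulting determination of $\delta f$ are new.

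Section~\ref{sec:spectra} recalls the known spectra. In Section~\ref{sec:flavor} we derive the cancellation, and in Section~\ref{sec:SM} we evaluate $R_{1,2}$. The test on charm decays is in Section~\ref{sec:charm}. Section~\ref{sec:rate} contains the prediction for $\cB_{[15]}$ and the comparison with data, and Section~\ref{sec:disc} discusses implications and limitations.

\section{The $q^2$ spectra at $O(1/m_b^3)$}
\label{sec:spectra}

We define $x=1-q^2/m_b^2$, so that $w=m_b^2x$, and denote by $x_0$ the value of $x$ at the cut. A hat indicates division by the power of $m_b$ that makes a quantity dimensionless. At tree level and for $m_s=0$, the two spectra are~\cite{Bauer:1999kf,Ligeti:2007sn}
\begin{align}
\frac{d\Gamma_u}{dq^2}&=\frac{G_F^2m_b^3}{192\pi^3}|V_{ub}|^2\Big[\Phi_{99}-8\hat f_u\,\delta(x)\Big]\,,
\label{eq:Gu}\\
\frac{d\Gamma_s}{dq^2}&=\frac{G_F^2m_b^3}{192\pi^3}\frac{\alpha_e^2}{8\pi^2}|V_{tb}V_{ts}^*|^2
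\Big[(C_9^2+C_{10}^2)\Phi_{99}+4C_7C_9\Phi_{79}+4C_7^2\Phi_{77}\nonumber\\
&\hspace{4.5cm}-8\big((C_9+2C_7)^2+C_{10}^2\big)\hat f_s\,\delta(x)\Big]\,,
\label{eq:Gs}
\end{align}
where, with $D(x)=16/x_++8\delta(x)$,
\begin{align}
\Phi_{99}&=2x^2(3-2x)-(12-45x^2+30x^3)\hat\lambda_2
+\Big[\tfrac13(104-120x+63x^2-10x^3)-D\Big]\hat\rho_1\,,\nonumber\\
\Phi_{79}&=6x^2-(12+24x-21x^2)\hat\lambda_2+\big[24-8x-3x^2-D\big]\hat\rho_1\,,
\label{eq:Phi}\\
\Phi_{77}&=\frac{2x^2(3-x)-3(4+12x-15x^2+5x^3)\hat\lambda_2+\tfrac13(40-96x+39x^2-5x^3)\hat\rho_1}{1-x}-D\hat\rho_1\,.\nonumber
\end{align}
Here $\lambda_2$ stands for $\lambda_2-\rho_2/m_b$. We omit $\lambda_1$, which rescales all the partonic terms by a common factor within $1\%$ of unity.

The parameters $f_q$ are the weak-annihilation matrix elements. They depend on the flavor $q$ of the produced quark and on that of the spectator. For neutral mesons, $R_0$ is sensitive to
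\be
\delta f=f_s(B^0)-f_u(B^0)\,.
\ee
If $B^0$ and $B^+$ decays are averaged, as in Ref.~\cite{Belle:2021ymg}, it also depends on $f_u(B^+)$.

\section{Flavor dependence of the weighted rates}
\label{sec:flavor}

Since $x\,\delta(x)=0$, Eqs.~(\ref{eq:Gu}) and (\ref{eq:Gs}) already show that every $f_q$ drops out of $R_n$ for $n\geq1$. To extend this to higher orders in $1/m_b$, consider the decay into massless leptons induced by $J^\mu=\bar q_L\gamma^\mu b_L$, with unit CKM factor. After integrating over the lepton phase space at fixed total momentum $k$, its weighted rate is
\be
S_n^q=\frac{2G_F^2}{3\pi}\int\frac{d^4k}{(2\pi)^4}\,\theta(k^0)\,\theta(k^2-q_0^2)\,P_{\mu\nu}(k)
\int d^4y\,e^{-ik\cdot y}\av{J^{\mu\dagger}(y)J^\nu(0)}_B\,,
\label{eq:Sn}
\ee
where $\av{\ldots}_B=\langle B|\ldots|B\rangle/(2m_B)$ and
\be
P_{\mu\nu}(k)=(m_b^2-k^2)^n\,(k_\mu k_\nu-k^2g_{\mu\nu})\,.
\ee
At lowest order in $\alpha_s$ the OPE of the current product has two parts. Either the two $q$ fields are left uncontracted, or they are contracted into a propagator in the soft gluon field.

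\subsection{Four-quark operators}

For the uncontracted part we write $J^\mu(y)=e^{-im_bv\cdot y}J_v^\mu(y)$, where $v$ is the meson velocity, and expand $J_v^{\mu\dagger}(y)$ in powers of $y$. The current is a color singlet, so only ordinary derivatives appear. The $y$ integral gives $\delta^{(4)}(k-m_bv)$ and its derivatives. Both step functions in (\ref{eq:Sn}) equal one around this point, hence
\be
S_n^q\big|_{4q}=\frac{2G_F^2}{3\pi}\Big\langle\big[P_{\mu\nu}(m_bv-i\partial)\,J_v^{\mu\dagger}\big]J_v^\nu\Big\rangle_B\,.
\label{eq:4q}
\ee
This formula contains the tree-level four-quark terms of every dimension. As a check, for $n=0$ its leading term reproduces the $f_u$ term of (\ref{eq:Gu}), with
\be
f_q=16\pi^2(g_{\mu\nu}-v_\mu v_\nu)\av{J_v^{\mu\dagger}J_v^\nu}_B=2\pi^2f_B^2m_B(B_1-B_2)\,,
\label{eq:fq}
\ee
which is the normalization of Ref.~\cite{Ligeti:2007sn} in terms of the bag parameters $B_{1,2}$.

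For general $n$, the differential operator in (\ref{eq:4q}) contains the factor
\be
\big[m_b^2-(m_bv-i\partial)^2\big]^n=\big(2im_b\,v\cdot\partial+\partial^2\big)^n\,.
\ee
Each term has at least $n$ derivatives. Therefore {\em no four-quark operator of dimension below $6+n$ contributes to $S_n^q$}, whatever the flavors of the produced quark and of the spectator.

The argument uses only the zero of the weight. It applies unchanged to the dipole current, and to effective Wilson coefficients that are smooth at $q^2=m_b^2$. It does not depend on the mass scheme either, since a shift of $m_b$ by $O(\Lambda_{\rm QCD})$ counts as one derivative. A sharp upper cut on $q^2$ would formally remove the same terms, but would require local duality at very small recoil. The polynomial weight introduces no such boundary.

\subsection{Two-quark operators and the strange-quark mass}

In the contracted part, the flavor $q$ enters only through the mass in the propagator. Between two left-handed vertices only even powers of $m_q$ survive. The operators generated by expanding in the gluon field contain $b$ quarks and gluons, or flavor-singlet currents if the equations of motion are used. Their matrix elements are the same for $q=u$ and $q=s$, and by isospin are the same for $B^0$ and $B^+$. Infrared singularities at the endpoint are absorbed by the operators in (\ref{eq:4q}). This part therefore cancels in $S_n^s-S_n^u$ at every dimension, up to terms proportional to $m_s^2$.

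The leading mass term follows from the partonic spectrum. With $r=m_s^2/m_b^2$,
\begin{align}
\Phi_{99}\big|_{\rm parton}&=2\sqrt{(x+r)^2-4r}\,\big[x(3-2x)-r(1+x)+r^2\big]\nonumber\\
&=2x^2(3-2x)-6r\,(2-2x+x^2)+O(r^2)\,.
\end{align}
The second line integrates over $0<x<1$ to the known factor $1-8r$, so no endpoint term is missing. Defining $I_n^{ij}=\int_0^{x_0}dx\,x^n\Phi_{ij}$, we obtain
\be
\frac{S_n^s}{S_n^u}=1+\epsilon_n+\ldots\,,\qquad
\epsilon_n=-\frac{6r}{I_n^{99}}\left[\frac{2x_0^{n+1}}{n+1}-\frac{2x_0^{n+2}}{n+2}+\frac{x_0^{n+3}}{n+3}\right].
\label{eq:sumrule}
\ee
For $n=0$ the dots begin with $\delta f$, at $O(1/m_b^3)$. For $n=1$ they begin at $O(1/m_b^4)$. For $n=2$ the only terms of $O(1/m_b^4)$ are $m_s^4$ and $m_s^2\lambda_{1,2}$, which are known from $b\to c$ decays~\cite{Manohar:1993qn}. Unknown matrix elements then first appear at $O(1/m_b^5)$.

For $m_s=0.1\GeV$ and the inputs of Section~\ref{sec:SM}, we get $\epsilon_{0,1,2}=(-2.8,\,-2.9,\,-2.0)\%$. Keeping only the partonic part of $I_n^{99}$ gives $(-2.7,\,-1.7,\,-1.4)\%$. We use $\epsilon_{1,2}=-0.02\pm0.01$, where the error allows for the higher-order mass terms.

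\subsection{Radiative corrections}
\label{sec:rad}

Beyond tree level, four-quark operators also contribute away from the endpoint. The most singular term is fixed by the renormalization group. In the heavy-quark limit $k^2$ depends only on $v\cdot k$, so the spatial integral in (\ref{eq:Sn}) leaves the two currents separated by a time $t$. The operator $O$ in (\ref{eq:fq}) mixes with its color-octet partner $T$. Apart from flavor-blind penguin terms~\cite{Neubert:1996we},
\be
\frac{dO}{d\ln\mu}=\frac{3\alpha_s}{2\pi}(C_FO-T)\,,\qquad
\frac{dJ_v}{d\ln\mu}=\frac{3\alpha_s}{4\pi}C_FJ_v\,.
\ee
The product of two separated currents must evolve as $J_v^2$. Its OPE thus contains $O+(3\alpha_s/2\pi)\,T\ln(\mu t)$, up to $t$-independent terms. In the spectrum this means
\be
f_q\,\delta(x)\ \to\ f_q\,\delta(x)-\frac{3\alpha_s}{2\pi}\,\frac{f_q^T}{x_+}\,,
\ee
where $f_q^T$ is the octet analog of $f_q$. The partonic spectrum behaves as $x^2$. Hence the relative effect of $\delta f^T$ on $R_n$, divided by that of an equal $\delta f$ on $R_0$, has magnitude
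\be
\frac{\alpha_s}{2\pi}\,\frac{n+3}{n}\approx0.19\ \ (n=1)\,,\qquad 0.12\ \ (n=2)\,,
\label{eq:octet}
\ee
for $\alpha_s=0.3$. We count these terms, which are also absent from (\ref{eq:Gu}) and (\ref{eq:Gs}), among the higher-order effects estimated in Section~\ref{sec:charm}.

\section{The weighted ratios in the SM}
\label{sec:SM}

From Eqs.~(\ref{eq:Gu}), (\ref{eq:Gs}) and (\ref{eq:sumrule}) we find, for $n=1,2$,
\be
R_n=\frac{|V_{tb}V_{ts}^*|^2}{|V_{ub}|^2}\frac{\alpha_e^2}{8\pi^2}\,N_n\,(1+\epsilon_n)\,,\qquad
N_n=C_9^2+C_{10}^2+4C_7C_9\frac{I_n^{79}}{I_n^{99}}+4C_7^2\frac{I_n^{77}}{I_n^{99}}\,.
\label{eq:Nn}
\ee
We have neglected the difference between the $m_s^2$ corrections to the small dipole terms and to $\Phi_{99}$. The integrals are listed in Table~\ref{tab:I}.

\begin{table}[t]
\centering
\begin{tabular}{|c|ccc|ccc|ccc|}
\hline
 & \multicolumn{3}{c|}{$n=0$} & \multicolumn{3}{c|}{$n=1$} & \multicolumn{3}{c|}{$n=2$}\\
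$ij$ & $a$ & $b$ & $c$ & $a$ & $b$ & $c$ & $a$ & $b$ & $c$\\
\hline
99 & 0.0557 & $-3.44$ & 19.46 & 0.01325 & $-0.520$ & $-3.740$ & 0.003376 & $-0.1074$ & $-0.535$\\
79 & 0.0663 & $-4.86$ & 17.43 & 0.01599 & $-0.829$ & $-3.998$ & 0.004109 & $-0.1822$ & $-0.584$\\
77 & 0.0807 & $-6.43$ & 13.40 & 0.01974 & $-1.175$ & $-4.681$ & 0.00513 & $-0.267$ & $-0.734$\\
\hline
\end{tabular}
\caption{The integrals $I_n^{ij}=a+b\,\hat\lambda_2+c\,\hat\rho_1$ for $m_b^2=22.1\GeV^2$, i.e.~$x_0=0.3213$.}
\label{tab:I}
\end{table}

We take $m_b=4.7\GeV$, $C_7=-0.2611$, $C_9=4.207$ and $C_{10}=-4.175$ from Ref.~\cite{Ligeti:2007sn}, and $\lambda_2=0.111(18)\GeV^2$ and $\rho_1=0.080(31)\GeV^3$ from Ref.~\cite{Huber:2024rbw}. For $n=0,1,2$ the ratios $I_n^{79}/I_n^{99}$ are $(1.036,\,1.128,\,1.132)$, and the ratios $I_n^{77}/I_n^{99}$ are $(1.10,\,1.32,\,1.33)$. This gives
\be
N_0=30.88\,,\qquad N_1=30.53\pm0.10_{\lambda_2}\pm0.03_{\rho_1}\,,\qquad N_2=30.52\pm0.08_{\lambda_2}\pm0.01_{\rho_1}\,.
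\label{eq:Nnum}
\ee
The whole error on $R_{1,2}$ from matrix elements up to $O(1/m_b^3)$ is thus $0.3\%$. For comparison, the result of Ref.~\cite{Huber:2024rbw}, centered on $\delta f=0$, is
\be
R_0^{\rm sym}=\big(27.00\pm0.46_{\rm par}\pm1.16_{\rm CKM}\pm0.38_{\lambda_2,\rho_1}\pm1.43_{f_{u,s}}\big)\times10^{-4}\,,
\label{eq:R0sym}
\ee
where the last two errors amount to $5.5\%$. Here ``par'' combines the errors from scales, masses and $\alpha_s$, and $|V_{tb}V_{ts}^*/V_{ub}|^2=123.5$.

Equation~(\ref{eq:R0sym}) includes higher-order perturbative corrections and charm loops, which Eq.~(\ref{eq:Nn}) does not. We carry them over by writing
\be
R_n=R_0^{\rm sym}\,\frac{N_n}{N_0}\,(1+\epsilon_n)(1+\kappa_n)\,.
\ee
If these corrections multiply the spectrum by a factor $K(q^2)$, then $\kappa_n$ arises only from its variation with $q^2$. Denoting by $\av{\ldots}$ and $\sigma$ the mean and standard deviation over the spectrum, the Cauchy--Schwarz inequality gives
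\be
|\kappa_n|=\left|\frac{\av{Kw^n}}{\av{K}\av{w^n}}-1\right|\leq\frac{\sigma(K)}{\av{K}}\,\frac{\sigma(w^n)}{\av{w^n}}\,.
\ee
We allow an r.m.s.~variation of $0.4$ in $C_9^{\rm eff}$, which is the size of the entire one-loop charm contribution~\cite{Isidori:2023unk}. With $\partial\ln R_0/\partial C_9=0.234$~\cite{Alvarez:2026}, this means $\sigma(K)/\av{K}=0.094$. The spectrum in Section~\ref{sec:shape} has $\sigma(w)/\av{w}=0.28$, so $|\kappa_1|\leq0.026$. The limit on $\kappa_2$ is about twice as large. We arrive at
\be
R_1^{\rm SM}=\big(26.2\pm1.1_{\rm CKM}\pm0.9_{\rm pert}\pm0.1_{\lambda_2,\rho_1}\big)\times10^{-4}\,,
\label{eq:R1}
\ee
with the same central value for $R_2$. The error labeled ``pert'' combines $\kappa_1$, $\epsilon_1$, and the first and third errors in (\ref{eq:R0sym}), which enter through the rescaling. A direct integration of the NNLO spectrum with the weight $w$ should reduce it to about $2\%$.

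\section{A test with $D^0$ decays}
\label{sec:charm}

The expansion parameter is not small, so it is important to check on data that the weights do reduce flavor breaking. In $D^0$ decays neither $c\to s\,e^+\nu$ nor $c\to d\,e^+\nu$ produces the spectator flavor, and both are saturated to a good approximation by measured modes. Equation~(\ref{eq:sumrule}) applies with $m_b\to m_c$ and $x_0=1$, and predicts
\be
r_n\equiv\frac{|V_{cd}|^2}{|V_{cs}|^2}\,
\frac{\sum_{X_s}\cB_X\,\av{(m_c^2-q^2)^n}_X}{\sum_{X_d}\cB_X\,\av{(m_c^2-q^2)^n}_X}
=1-\frac{m_s^2}{m_c^2}\times\Big\{8,\ 5,\ \frac{33}{8}\Big\}+\ldots
\label{eq:rn}
\ee
for $n=0,1,2$. The leading modes reach hadronic energies of $0.9$--$1.15\GeV$, against $1.2$--$1.3\GeV$ in $B$ decays above the cut. The test therefore involves the same hadrons at slightly lower energy.

\begin{table}[t]
\centering
\begin{tabular}{|l|ccc|ccc|}
\hline
 & $K^-$ & $K^{*-}$ & other $X_s$ & $\pi^-$ & $\rho^-$ & other $X_d$\\
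\hline
$\cB$ [\%] & 3.55(3) & 2.04(5) & 0.23(3) & 0.291(4) & 0.144(4) & 0.02(1)\\
$\av{q^2}$ [GeV$^2$] & 0.60 & 0.45 & 0.25 & 0.98 & 0.57 & 0.25\\
$\av{q^4}$ [GeV$^4$] & 0.54 & 0.27 & 0.10 & 1.44 & 0.42 & 0.10\\
\hline
\end{tabular}
\caption{Inputs for $D^0\to Xe^+\nu$~\cite{PDG,BESIII:V}. The other modes are $s$-wave $K\pi$ and $K_1(1270)$ for $X_s$, and $a_0(980)$ and $b_1(1235)$ for $X_d$. Their moments are phase-space estimates.}
\label{tab:D}
\end{table}

The inputs are in Table~\ref{tab:D}. For the pseudoscalars we integrate $|\vec p\,|^3/(1-q^2/M^2)^2$, with the fitted pole masses $M=1.92\GeV$ for $K$ and $1.91\GeV$ for $\pi$~\cite{BESIII:P}. For the vectors we use the narrow-width rate, with vector and axial poles at $2.1$ and $2.5\GeV$ and with $V(0)/A_1(0)=1.5$, $A_2(0)/A_1(0)=0.8$, close to the measured ratios~\cite{BESIII:V}. The summed spectra have $(\av{q^2},\av{q^4})=(0.534,\,0.428)$ for $X_s$ and $(0.818,\,1.058)$ for $X_d$, in GeV units.

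With $|V_{cd}/V_{cs}|^2=0.0534$ and $m_c=1.3\GeV$, which corresponds to our $m_b$ through $m_b-m_c\approx3.4\GeV$, we find
\be
r_0=0.68\pm0.02\,,\qquad r_1=0.91\pm0.03\,,\qquad r_2=0.88\pm0.04\,.
\ee
The right-hand side of (\ref{eq:rn}) is $0.95$, $0.97$ and $0.98$, so the deviations are $-28\%$, $-7\%$ and $-10\%$. For $m_c=1.4\GeV$ they become $-29\%$, $-12\%$ and $-10\%$.

The unweighted ratio thus shows a large flavor breaking, and the weights remove about two thirds of it. What remains contains the terms of Section~\ref{sec:rad}, higher-dimensional operators and duality violation. We accordingly assign a higher-order (h.o.) error of $10\%$ to $R_{1,2}$. This is an empirical estimate, not a bound.

\section{Inclusive high-$q^2$ rate from the weighted ratios}
\label{sec:rate}

Let $M_n$ be the integral of $w^n\,d\cB(B^0\to X_u\ell\nu)/dq^2$ above the cut, and let $\av{w^n}_s$ be the mean of $w^n$ over the $b\to s\llpair$ events in the same region. The definition (\ref{eq:Rn}) implies, for the isospin-averaged branching fraction,
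\be
\cB_{[15]}=\frac{\bar\tau}{\tau_{B^0}}\,\frac{R_n\,M_n}{\av{w^n}_s}\,,
\label{eq:master}
\ee
where $\bar\tau=(\tau_{B^+}+\tau_{B^0})/2=1.04\,\tau_{B^0}$. We take $\av{w^n}_s$ from data. This does not make the test circular, because the normalization of the data drops out and the shape is almost independent of the Wilson coefficients. For instance, shifting $C_9$ by $-1$ changes $N_1/N_0$ by $0.1\%$.

\subsection{The $b\to u$ moments}

Above the cut, $B^0\to X_u\ell\nu$ is dominated by the $\pi$ and $\rho$ modes, whose spectra are collected in Table~\ref{tab:U}. We treat each spectrum as flat within a bin, and take half of the $[14,16]\GeV^2$ bin. The $B^+\to\rho^0$ data are multiplied by $2\tau_{B^0}/\tau_{B^+}=1.852$. The Belle and BaBar average of Ref.~\cite{Bernlochner:2021rel} is normalized to the branching fraction quoted there, $1.35\times10^{-4}$.

We approximate the correlations as follows. In the two averaged spectra we assign a correlation of $0.3$ to every pair of bins, which is more than is needed to reproduce the published errors on the total rates. For Belle~II we take the systematic errors as fully correlated and the statistical ones as independent.

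\begin{table}[t]
\centering
\begin{tabular}{|c|cc|c|c|c|}
\hline
$q^2$ bin & $\overline{w}$ & $\overline{w^2}$ & $\pi$~\cite{HFLAV} & $\rho$~\cite{Bernlochner:2021rel} & $\rho$~\cite{BelleII}\\
\hline
$[15,16]$ & 6.6 & 43.6 & 0.63(5) & 1.51(29) & 2.08(21)(41)\\
$[16,18]$ & 5.1 & 26.3 & 1.24(9) & 2.45(53) & 3.37(41)(69)\\
$[18,20]$ & 3.1 & 9.9 & 0.86(9) & 2.05(48) & 2.93(35)(80)\\
$[20,22]$ & 1.1 & 1.5 & 0.85(8) & 0.32(29) & \\
$[22,24]$ & $-0.9$ & 1.1 & 0.68(8) & & \\
$[24,26.4]$ & $-3.1$ & 10.1 & 0.28(6) & & \\
\hline
$M_0$ & & & $4.55\pm0.29$ & $6.3\pm1.1$ & $8.4\pm2.0$\\
$M_1$ & & & $12.6\pm0.7$ & $29.1\pm4.6$ & $39.6\pm9.0$\\
$M_2$ & & & $74\pm4$ & $151\pm24$ & $206\pm45$\\
\hline
\end{tabular}
\caption{Partial $B^0$ branching fractions and moments, in units of $10^{-5}$ and powers of GeV. The last Belle~II bin extends to $20.3\GeV^2$ and has $\overline w=2.95$, $\overline{w^2}=9.1$.}
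\label{tab:U}
\end{table}

The two $\rho$ determinations differ by about $1\sigma$. Averaging them with the inverse-variance weights of $M_1$, which are $0.79$ and $0.21$, gives $M_{0,1,2}^\rho=(6.76\pm0.97,\ 31.3\pm4.1,\ 163\pm21)$ in the units of the table.

The remaining states, mainly $\eta\pi$, $a_1$ and $b_1$, have to be estimated. In the $SU(3)$ limit their rate relative to the vector meson is the same as in $b\to s\mmpair$, where it is $0.10$ (see below). In Table~\ref{tab:D} the analogous ratios are $0.11$ and $0.14$. Since the non-strange axial mesons have more phase space, we double the symmetry value and take the whole shift as the error:
\be
M_0^{\rm other}=(0.20\pm0.10)\,M_0^\rho=(1.35\pm0.68)\times10^{-5}\,.
\label{eq:other}
\ee
These states are heavy and lie close to the cut. We spread them uniformly over $[15,17]\GeV^2$, so that $\overline w=6.1\GeV^2$ and $\overline{w^2}=37.5\GeV^4$, and vary their mean $q^2$ by $\pm0.5\GeV^2$. The totals are
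\be
M_0=(12.65\pm1.2)\times10^{-5}\,,\quad
M_1=(52.2\pm5.9)\times10^{-5}\GeV^2\,,\quad
M_2=(287\pm34)\times10^{-5}\GeV^4\,.
\label{eq:Mn}
\ee
As a check of completeness, $(\bar\tau/\tau_{B^0})M_0=(1.32\pm0.13)\times10^{-4}$ agrees with the inclusive measurement, $(1.52\pm0.28)\times10^{-4}$~\cite{Belle:2021ymg,Huber:2024rbw}.

\subsection{The $b\to s$ shape}
\label{sec:shape}

The measured $K$ and $K^*$ fractions of the rate above the cut are $0.309\pm0.015$ and $0.629\pm0.021$~\cite{Alvarez:2026}, which leaves $0.062$ for the other modes. The $B^+\to K^+\mmpair$ rates in the seven unit bins from $15$ to $22\GeV^2$ are in the proportions $16.1:16.4:20.6:13.7:7.4:5.9:4.3$~\cite{LHCb:2014cxe}. The $B^0\to K^{*0}\mmpair$ rates in $[15,17]$ and $[17,19]\GeV^2$ are in the ratio $0.534:0.355$~\cite{LHCb:2016ykl}. We again spread the other modes over $[15,17]\GeV^2$. The three components have $\av{w}=(4.42,\,5.30,\,6.1)\GeV^2$ and $\av{w^2}=(22.5,\,29.4,\,37.5)\GeV^4$, so that
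\be
\av{w}_s=(5.08\pm0.05)\GeV^2\,,\qquad \av{w^2}_s=(27.8\pm0.5)\GeV^4\,.
\label{eq:ws}
\ee

\subsection{Result and comparison with data}

Inserting (\ref{eq:R1}), (\ref{eq:Mn}) and (\ref{eq:ws}) into (\ref{eq:master}) with $n=1$, we obtain
\begin{align}
\cB_{[15]}^{\rm SM}&=2.80\times10^{-7}\big[1\pm0.114_{b\to u}\pm0.010_{\rm shape}\pm0.043_{\rm CKM}\pm0.036_{\rm pert}\pm0.10_{\rm h.o.}\big]\nonumber\\
&=(2.80\pm0.36\pm0.28_{\rm h.o.})\times10^{-7}\,.
\label{eq:final}
\end{align}
The first error is $13\%$, compared with $20\%$ and $26\%$ for the two results in (\ref{eq:old}), neither of which has an entry for operators beyond dimension six or for duality violation. Even with the higher-order error included, the total is $0.45\times10^{-7}$, or $16\%$.

With $n=2$ the central value is $2.81\times10^{-7}$. The two values use the same data, but differ by the flavor-breaking operators of dimension seven, so we see no sign of these operators. Changing $m_b$ in the weight by $\pm0.1\GeV$ moves the result by $^{+4}_{-5}\%$ for $n=1$, and by less than $1.5\%$ for $n=2$. These shifts are well inside the higher-order error.

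The current sum of the measured exclusive modes is~\cite{Alvarez:2026}
\be
\cB(B\to X_s\mmpair)_{[15]}^{\rm exp}=(2.80\pm0.12)\times10^{-7}\,.
\ee
It agrees with (\ref{eq:final}). Given the errors, the equality of the central values is accidental.

\section{Discussion}
\label{sec:disc}

The origin of the shift with respect to Refs.~\cite{Isidori:2023unk,Huber:2024rbw} is clearest in the unweighted ratio. By definition $R_0=\xi_nR_n$, where
\be
\xi_n=\frac{M_n/M_0}{\av{w^n}_s}\,,\qquad \xi_1=0.81\pm0.03\,,\qquad \xi_2=0.82\pm0.05\,.
\ee
These factors depend only on spectral shapes, and would be close to one in the $SU(3)$ limit. Much of the difference comes from the pion, which places $14\%$ of the $b\to u$ events above $20\GeV^2$, where only $4\%$ of the $b\to s$ events lie. We find
\be
R_0^{\rm SM}=(21.2\pm1.5\pm2.1_{\rm h.o.})\times10^{-4}\,,
\label{eq:R0new}
\ee
about $20\%$ below (\ref{eq:R0sym}). Multiplying by the inclusive Belle rate gives $\cB_{[15]}=(3.2\pm0.7)\times10^{-7}$. About two thirds of the shift from $4.10\times10^{-7}$ to (\ref{eq:final}) is therefore due to flavor breaking, and the rest to the normalization.

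The same result can be read as a determination of $\delta f$. Neglecting the small dipole-induced difference between the coefficients of $f_s$ and $f_u$, Eqs.~(\ref{eq:Gu}) and (\ref{eq:Gs}) give
\be
\frac{R_0}{R_0^{\rm sym}}=1+\epsilon_0-\frac{G_F^2m_b^2|V_{ub}|^2\tau_{B^0}}{24\pi^3M_0}\,\delta f\,.
\ee
For $|V_{ub}|=3.7\times10^{-3}$ the coefficient of $\delta f$ is $1.0\GeV^{-3}$, hence
\be
\delta f=(0.18\pm0.04\pm0.08_{\rm h.o.})\GeV^3\,.
\ee
Charm decays provide independent support. The analogous formula applied to $r_0$ gives $0.11$--$0.13\GeV^3$. Rescaling by $m_Bf_B^2/(m_Df_D^2)\approx2.3$, as is done for the other weak-annihilation parameters~\cite{Huber:2019iqf}, gives $0.25$--$0.3\GeV^3$. This scaling is rough, but both systems point to a positive $\delta f$ several times larger than $0.04\GeV^3$.

Two limitations concern the $b\to u$ input. The first is that (\ref{eq:other}) is an estimate. The dependence on it is
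\be
\cB_{[15]}^{\rm SM}=\big(2.35+0.33\times10^5\,M_0^{\rm other}\big)\times10^{-7}\,.
\ee
If the whole difference between the inclusive Belle rate and the $\pi+\rho$ sum were assigned to these states, the result would be $3.4\times10^{-7}$.

The second is the $B\to\rho\ell\nu$ rate. The lattice-based SM predictions for the $K$ and $K^*$ modes in Ref.~\cite{Alvarez:2026}, divided by the measured fraction of these modes, give $(4.0\pm0.3)\times10^{-7}$. This is about $2\sigma$ above (\ref{eq:final}). A related tension is already known: with light-cone sum-rule form factors, the Belle and BaBar $\rho$ data give $|V_{ub}|=(2.96\pm0.29)\times10^{-3}$~\cite{Bernlochner:2021rel}. If that spectrum is scaled up by $(3.7/2.96)^2$ and used as the $\rho$ input, Eqs.~(\ref{eq:master}) and (\ref{eq:other}) give $3.8\times10^{-7}$, close to the lattice-based sum. Thus the measured $b\to s\mmpair$ and $b\to u\ell\bar\nu$ rates are consistent with each other in the SM, while both lie below form-factor calculations. Our analysis cannot tell whether the data or the form factors are responsible.

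Finally, a non-standard shift $\Delta C_9$ multiplies the rate by $1+0.234\,\Delta C_9+0.034\,\Delta C_9^2$~\cite{Alvarez:2026}. For $\Delta C_9=-1$, as suggested by the exclusive modes, we predict $(2.24\pm0.36)\times10^{-7}$, which is $1.5\sigma$ below the data. The inclusive high-$q^2$ rate at present neither supports nor excludes such a shift.

\section{Conclusions}

We have shown that the leading theory error in the ratio of the high-$q^2$ rates of $B\to X_s\llpair$ and $B\to X_u\ell\bar\nu$ can be removed by a weight that vanishes at $q^2=m_b^2$. At lowest order in $\alpha_s$, four-quark operators are absent from $R_1$ through $O(1/m_b^3)$ and from $R_2$ through $O(1/m_b^4)$. This holds for charged and neutral mesons, with no assumption on $SU(3)$ breaking in their matrix elements. In $D^0$ decays the weights reduce the flavor breaking to about $10\%$, which we take as our estimate of the remaining corrections.

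Applied to $B$ decays, the method lowers the unweighted ratio by about $20\%$ and gives $\cB_{[15]}^{\rm SM}=(2.80\pm0.45)\times10^{-7}$. This is more precise than the previous predictions that avoid form factors, and it agrees with the muon data. The largest error comes from the $b\to u$ spectrum. Since valence weak annihilation also drops out, an inclusive measurement of $M_1$ and $M_2$ at Belle~II would not need to separate $B^0$ from $B^+$ decays. Such a measurement would remove both limitations discussed above.

\end{document}
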